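\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Ex}[Theo]{Example}
\newtheorem{Def}[Theo]{Definition}

\newcommand{\bx}{\mathbin{\square}}
\newcommand{\iso}[2]{{}^{#1}\!B^{#2}}

\begin{document}

\title{HOPF QUIVERS AND CARTESIAN PRODUCTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Cibils and Rosso that a
path coalgebra has a graded Hopf algebra structure exactly when its
quiver is a Hopf quiver. All the axioms are read off from one identity
on paths in a Cartesian product of graphs.
\end{abstract}

{\small
\noindent 2020 Mathematics Subject Classification : 16T05, 16T15, 16G20

\noindent Keywords : Hopf quiver, path coalgebra, Cartesian product,
shuffle, antipode.}

\section{Introduction}

The purpose of this paper is to give a short proof, using nothing
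beyond the definitions, of the description of the quivers whose path
coalgebra is a graded Hopf algebra. We regard a Hopf quiver as a group
whose elements are joined by coloured arrows. The product of two paths
is obtained by forming their grid, multiplying the vertices, keeping
the colours, and adding up the ways of crossing the grid. The same rule
turns out to hold for arbitrary finite acyclic graphs in place of the
two paths. The product is then associative because the Cartesian
product of graphs is, and it is compatible with the coproduct because a
vertex of a Cartesian product is a pair of vertices. The antipode runs
through a path backwards.

The theorem is due to C.~Cibils and M.~Rosso \cite[Theorem 3.3]{hq};
for finite quivers and path algebras see \cite{ciro,grso}. Their
construction of a Hopf structure rests on three results. The
classification of Hopf bimodules over a group supplies the products in
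degree one. The universal property of cotensor coalgebras extends them
to an associative coalgebra map, following Nichols \cite{ni}. A theorem
of Takeuchi \cite{ta} supplies the antipode. The later treatments of
Huang \cite{hu} and of Huang and Torrecillas \cite{huto} also go through
bimodules and the universal property, and in \cite{hu} that property is
used again for the antipode. The proof in Sections 2 and 3 needs none
of the three results, nor a substitute proof of any of them. It
involves no Hopf bimodule and no induction, and it holds for any field
and any quiver, finite or not. In Section 4 we show that the same
argument also yields the product formula and the list of all graded
structures found in \cite{hq}.

Only the proof is claimed as new. The product is the thin split product
of \cite{hq}, a form of the quantum shuffle product \cite{ro}. The
formula for the antipode is implicit in \cite{hu}, and the easy
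implication is proved by the translation argument of \cite{hq,hu}.
Coloured Hopf quivers occur in Majid and Tao \cite{mata}. Shuffles are
viewed as lattice paths in the Eilenberg--Zilber theory, and as paths in
products of quivers in \cite{ivpa}. Our main idea is borrowed from
automata theory: for the trivial group, Lemma \ref{key} is the classical
construction of an automaton for a shuffle product, see \cite{dfll}.
For antipodes obtained by cancelling terms in pairs, see \cite{besa}.

\section{Path Coalgebras}

Let $k$ be a field and let $Q$ be a quiver, with arbitrary sets $Q_0$ of
vertices and $Q_1$ of arrows, and with source and target maps $s,t$.
Paths are written from right to left, and $Q_n$ is the set of paths of
length $n$. The \emph{path coalgebra} $kQ=\bigoplus_n kQ_n$ has the paths
as a basis, and
$$\Delta\alpha=\sum_{\alpha=\beta\gamma}\beta\otimes\gamma ,$$
where $\beta$ and $\gamma$ are allowed to be vertices. The counit
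$\varepsilon$ is $1$ on vertices and $0$ on the other paths. A
\emph{graded Hopf structure} on $kQ$ is a Hopf algebra structure on this
coalgebra which respects the grading by length.

The coalgebra recognizes the vertices and counts the arrows. Indeed, a
group-like element $z$ of top degree $d$ has $d=0$, since $z\otimes z$
has top degree $2d$ and $\Delta z$ has top degree $d$. Comparing
coefficients then shows that $z$ is a vertex. Next put $B=kQ_1$. As
$\Delta a=t(a)\otimes a+a\otimes s(a)$ for an arrow $a$, the arrows from
$x$ to $y$ form a basis of
$$\iso{y}{x}=\{z\in B \mid \Delta z=y\otimes z+z\otimes x\}.$$

We will compute with the following spanning set of $kQ$.

\begin{Def}\rm
A \emph{network} is a finite quiver $N$ without oriented cycles, together
with a map of quivers $N\to Q$. We denote by $|u|$ the image of a vertex
$u$, called its \emph{weight}, and by $|p|$ the image of a path $p$. For
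vertices $u,v$ of $N$ we put
$$N(v,u)=\sum_{p\,:\,u\to v}|p|\ \in kQ,$$
the sum being over all paths of $N$ from $u$ to $v$.
\end{Def}

A path $\alpha$ of length $n$ is the image of a line
$0\to1\to\cdots\to n$. If $L_\alpha$ is this network, then
$\alpha=L_\alpha(n,0)$, so the elements $N(v,u)$ do span $kQ$. Since
splitting $|p|$ amounts to splitting $p$ at one of its vertices,
\begin{equation}\label{delta}
\Delta N(v,u)=\sum_{w\in N_0}N(v,w)\otimes N(w,u),\qquad
\varepsilon N(v,u)=\delta_{v,u}.
\end{equation}

\section{Hopf quivers}

\begin{Def}\rm
A \emph{ramification datum} of a group $G$ is a function $r$ from $G$ to
cardinal numbers which is constant on conjugacy classes. Its \emph{Hopf
quiver} has vertex set $G$ and $r(yx^{-1})$ arrows from $x$ to $y$.
\end{Def}

When its values are finite, $r$ is the formal sum of conjugacy classes
used in \cite{hq}. Infinite values are needed to cover quivers with
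infinitely many parallel arrows.

\begin{Theo}[Cibils--Rosso]\label{main}
The path coalgebra of a quiver $Q$ has a graded Hopf structure if and
only if $Q$ is the Hopf quiver of a ramification datum of a group.
\end{Theo}

We first describe the product on a Hopf quiver. For each conjugacy class
fix a set of \emph{colours} whose cardinality is given by $r$, and let
$I(y,x)$ be the set attached to the class of $yx^{-1}$. Then
\begin{equation}\label{inv}
I(gyh,gxh)=I(y,x)\qquad\mbox{for all } g,h,x,y\in G.
\end{equation}
We name the arrows from $x$ to $y$ by the triples $(y,i,x)$ with
$i\in I(y,x)$. A path is thus a word $(x_n,i_n,\dots,x_1,i_1,x_0)$, and a
network is a finite acyclic quiver with a weight $|u|\in G$ on each vertex
and a colour from $I(|v|,|u|)$ on each arrow $u\to v$.

The \emph{Cartesian product} $N\bx M$ of two networks has as vertices the
pairs $(u,u')$, with weight $|u||u'|$. An arrow moves one coordinate along
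an arrow of $N$ or of $M$, leaves the other fixed, and keeps its colour.
By (\ref{inv}) this is again a network. The operation $\bx$ is
associative, since in either bracketing of three factors the weights are
multiplied in order and an arrow moves one coordinate and keeps its
colour. The network with a single vertex, of weight $1$, is a unit.

For paths $\alpha,\beta$ of lengths $n,m$ we define
\begin{equation}\label{prod}
\alpha\cdot\beta=(L_\alpha\bx L_\beta)\big((n,m),(0,0)\big)\ \in kQ_{n+m},
\end{equation}
and we extend bilinearly. On vertices this is the law of $G$.

\begin{Ex}\rm
The grid of two arrows is a square, which can be crossed in two ways:
$$(y,i,x)\cdot(y',j,x')=(yy',i,xy',j,xx')+(yy',j,yx',i,xx').$$
\end{Ex}

The Theorem will follow from the fact that (\ref{prod}) remains true for
all networks.

\begin{Lem}\label{key}
For networks $N,M$ and vertices $u,v$ of $N$ and $u',v'$ of $M$,
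$$N(v,u)\cdot M(v',u')=(N\bx M)\big((v,v'),(u,u')\big).$$
\end{Lem}

\noindent\textbf{Proof} : Along a path of $N\bx M$ from $(u,u')$ to
$(v,v')$, the first coordinate follows a path $p:u\to v$ and the second a
path $q:u'\to v'$. The paths with given $p$ and $q$ are those which cross
the grid $p\bx q$ from corner to corner. This grid is a copy of
$L_{|p|}\bx L_{|q|}$, so they contribute $|p|\cdot|q|$. Now sum over $p$
and $q$.

\medskip
\noindent\textbf{Proof of the Theorem} : Suppose that $kQ$ has a graded
Hopf structure. Its group-like elements form a group $G$, and they are
the vertices. For $g,h\in G$ the map $z\mapsto g\cdot z\cdot h$ is a
graded coalgebra automorphism, so it carries $\iso{y}{x}$ onto
$\iso{gyh}{gxh}$. Hence $r(c)=\dim\iso{c}{1}$ is constant on conjugacy
classes and $\dim\iso{y}{x}=r(yx^{-1})$. Thus $Q$ is the Hopf quiver of
$r$.

Conversely, let $Q$ be a Hopf quiver and give $kQ$ the graded product
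(\ref{prod}).

\smallskip
\emph{Bialgebra axioms.} The elements $N(v,u)$ span $kQ$ and $\bx$ is
associative and unital. By the Lemma, the product is therefore
associative with unit the vertex $1$, which is group-like. Applying
(\ref{delta}) to $N\bx M$, and the Lemma to each entry, we get
\begin{align*}
\Delta\big(N(v,u)\cdot M(v',u')\big)
&=\sum_{w,w'}\big(N(v,w)\cdot M(v',w')\big)\otimes
\big(N(w,u)\cdot M(w',u')\big)\\
&=\Delta N(v,u)\cdot\Delta M(v',u'),
\end{align*}
and $\varepsilon\big(N(v,u)\cdot M(v',u')\big)=\delta_{v,u}\delta_{v',u'}$.
So $\Delta$ and $\varepsilon$ are algebra maps.

\smallskip
\emph{Antipode.} For $\alpha=(x_n,i_n,\dots,i_1,x_0)$ put
$$S(\alpha)=(-1)^n\,(x_0^{-1},i_1,\dots,i_n,x_n^{-1}).$$
The word on the right is a path, by (\ref{inv}) with $g=x_j^{-1}$ and
$h=x_{j-1}^{-1}$. The antipode axioms are clear for $n=0$, so let $n>0$.
Let $L=L_\alpha$, and let $\bar L$ be obtained from $L$ by reversing the
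arrows, inverting the weights and keeping the colours. By the Lemma,
\begin{align}
\sum_{\alpha=\beta\gamma}S(\beta)\cdot\gamma
&=\sum_{j=0}^n(-1)^{n-j}\,(\bar L\bx L)\big((j,j),(n,0)\big),\label{left}\\
\sum_{\alpha=\beta\gamma}\beta\cdot S(\gamma)
&=\sum_{j=0}^n(-1)^{j}\,(L\bx\bar L)\big((n,0),(j,j)\big).\label{right}
\end{align}
In both grids all the diagonal vertices have weight $1$.

The sum (\ref{left}) runs over the paths from $(n,0)$ to the diagonal.
The last arrow of such a path leaves some vertex $(j,j-1)$. Exactly two
arrows go from that vertex to the diagonal, one to $(j,j)$ and one to
$(j-1,j-1)$, and both have colour $i_j$. Replacing one by the other
changes the sign but not the image in $Q$. The terms of (\ref{left})
therefore cancel in pairs.

The sum (\ref{right}) runs over the paths from the diagonal to $(n,0)$.
The first arrow enters some $(j,j-1)$, from $(j,j)$ or from $(j-1,j-1)$,
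and has colour $i_j$ in both cases. These terms cancel in pairs as well.
Both sums are thus $0=\varepsilon(\alpha)1$, and $S$ is an antipode. It
preserves length, and the proof is complete.

\section{Hopf bimodules}

We now recover the other classification results of \cite{hq}. Let $Q$ be
the Hopf quiver of $(G,r)$. We consider the graded Hopf structures on $kQ$
which induce the law of $G$ on the vertices. As seen above, each of them
makes $B=kQ_1$ a $kG$-bimodule such that
$$g\cdot\iso{y}{x}\cdot h\subset\iso{gyh}{gxh}.$$
A bimodule structure with this property is called a \emph{Hopf bimodule}
structure on $B$.

\begin{Theo}\label{all}
Every Hopf bimodule structure on $B$ comes from a unique graded Hopf
structure on $kQ$. The product is given by (\ref{prod}), where an arrow of
the grid carries $a\cdot y$ if it follows the arrow $a$ of $\alpha$ at the
vertex $y$ of $\beta$, and carries $x\cdot b$ if it follows the arrow $b$
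of $\beta$ at the vertex $x$ of $\alpha$. The antipode is given by
$S(x)=x^{-1}$ on vertices and by
$$S(a_n\cdots a_1)=(-1)^n\,\bar a_1\cdots\bar a_n,\qquad
\bar a=t(a)^{-1}\cdot a\cdot s(a)^{-1}.$$
\end{Theo}

\noindent\textbf{Proof} : Instead of a colour, let each arrow $e:u\to v$ of
a network carry a vector $|e|\in\iso{|v|}{|u|}$. Let $|p|$ be the
concatenation of the vectors along $p$, expanded multilinearly. Then
(\ref{delta}) still holds. In $N\bx M$, let the arrow $(e,u')$ carry
$|e|\cdot|u'|$ and let $(u,e')$ carry $|u|\cdot|e'|$. The bimodule axioms
make $\bx$ associative and unital.

In the proof of Lemma \ref{key}, both $|p|\cdot|q|$ and the contribution
of the grid $p\bx q$ are linear in each vector along $p$ and $q$. They
agree by definition when these vectors are arrows of $Q$, so they always
agree. The Lemma therefore holds, and the bialgebra axioms follow as
before. By (\ref{prod}), products of vertices with arrows are the given
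actions.

For the antipode, let the arrow $j\to j-1$ of $\bar L$ carry $\bar a_j$,
and write $x_{j-1}=s(a_j)$, $x_j=t(a_j)$. The two arrows exchanged in
(\ref{left}) both carry $\bar a_j\cdot x_{j-1}=x_j^{-1}\cdot a_j$. The two
exchanged in (\ref{right}) both carry
$x_j\cdot\bar a_j=a_j\cdot x_{j-1}^{-1}$. So the same cancellations occur.

For uniqueness, note that $z\in kQ_d$ with $d\geq2$ is recovered by
concatenation from the component of $\Delta z$ in $kQ_1\otimes kQ_{d-1}$.
For $z=\alpha\cdot\beta$, this component of $\Delta\alpha\cdot\Delta\beta$
involves only products of total length $1$ and $d-1$. By induction on $d$,
the law of $G$ and the bimodule determine the product.

\medskip
A crossing of the grid is a sequence of $n$ moves in the first coordinate
and $m$ in the second. The formula just proved is thus the thin split
formula of \cite[Theorem 3.8]{hq}.

Call two graded Hopf structures \emph{equivalent} if they are related by a
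graded Hopf algebra isomorphism fixing every vertex. In each conjugacy
class $C$ choose an element $c$, and let $Z_C$ be its centralizer. The
next statement is \cite[Theorem 4.2]{hq}, with the equivalence made
explicit.

\begin{Theo}
The equivalence classes of graded Hopf structures on $kQ$ inducing the law
of $G$ correspond bijectively to the families $(M_C)$, where $M_C$ is a
$kZ_C$-module of dimension $r(c)$, taken up to isomorphism.
\end{Theo}

\noindent\textbf{Proof} : An equivalence restricts to an isomorphism of
the bimodules $B$ which preserves every $\iso{y}{x}$. Conversely, such an
isomorphism $f$ extends to a graded coalgebra automorphism
$a_n\cdots a_1\mapsto f(a_n)\cdots f(a_1)$ fixing the vertices. By the
uniqueness in Theorem \ref{all}, this automorphism transports the first
product to the second. It remains to classify the bimodules up to such
isomorphisms.

A Hopf bimodule structure is an action
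$(g,h)b=g\cdot b\cdot h^{-1}$ of $\Gamma=G\times G$ which permutes the
summands $\iso{y}{x}$ according to
$(g,h)(y,x)=(gyh^{-1},gxh^{-1})$. The orbits of pairs are the sets
$O_C=\{(y,x)\mid yx^{-1}\in C\}$, and the stabilizer of $(c,1)$ is the
diagonal copy of $Z_C$. Hence $M_C=\iso{c}{1}$ is a $kZ_C$-module of
dimension $r(c)$. The map
$$k\Gamma\otimes_{kZ_C}M_C\longrightarrow
\bigoplus_{(y,x)\in O_C}\iso{y}{x},\qquad \gamma\otimes b\mapsto\gamma b,$$
is an isomorphism of $\Gamma$-modules, since it sends each
$\gamma\otimes M_C$ bijectively onto the summand indexed by $\gamma(c,1)$.
So $B$ and the family $(M_C)$ determine each other up to isomorphism.
Finally, for any $M_C$ of dimension $r(c)$, the module on the left is a
direct sum of spaces $\gamma\otimes M_C$ of that dimension, indexed by
$O_C$. Choosing bases identifies them with the spaces $\iso{y}{x}$, so
every family occurs.

\begin{Ex}\rm
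The structure of Section 3 has $g\cdot(y,i,x)\cdot h=(gyh,i,gxh)$. It
corresponds to the family of trivial modules.
\end{Ex}

\begin{Ex}\rm
Let $G$ be cyclic with generator $K$, with a single arrow $E_i$ from $K^i$
to $K^{i+1}$ for each $i$. Take $q\in k^\times$, with $q^{|G|}=1$ if $G$
is finite, and put $K\cdot E_i=E_{i+1}$ and $E_i\cdot K=qE_{i+1}$. Let
$E_i^n$ be the path of length $n$ starting at $K^i$. In the grid of $E_i^n$
and $E_j^m$, a horizontal step at height $l$ contributes the scalar
$q^{j+l}$ and a vertical step contributes $1$. The Gaussian binomial
coefficient counts lattice paths by the area below them, so we recover
the formula of \cite{hq}:
$$E_i^n\cdot E_j^m=q^{jn}\binom{n+m}{n}_{\!q}E_{i+j}^{n+m}.$$
\end{Ex}

\end{document}
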